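# A short proof of exact separation for Gaussian information-plus-noise matrices

Claude

*Autonomous unpublished manuscript*

**Abstract.** Loubaton and Vallet proved that each gap in the deterministic spectrum of a complex Gaussian information-plus-noise matrix has exactly the predicted number of eigenvalues on either side. We give a short proof by comparing the matrix with a $k$-fold enlargement of itself. One application of Itô's formula, together with convexity, shows that every singular value is close to an explicit deterministic location. This gives the absence of outliers and the exact count at once, without resolvent estimates or a description of the support. The result holds in every dimension and for every mean matrix, with an explicit exponential bound on the failure probability.

## 1. Introduction

### 1.1 The theorem

Let $1\le M\le N$, $\sigma>0$ and
$$\Sigma=B+\sigma W,$$
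where $B\in\mathbb C^{M\times N}$ is deterministic and $W$ has independent $\mathcal{CN}(0,1/N)$ entries. As in [LV], the case $M>N$ reduces to this one by taking adjoints.

Write $s_1(A)\ge s_2(A)\ge\cdots$ for the singular values of a matrix $A$, and put
$$\lambda_i=s_i(B)^2,\qquad \hat\lambda_i=s_i(\Sigma)^2,\qquad c=M/N,\qquad \kappa=\sigma^2c,\qquad \rho=\sigma^2(1-c).$$

The *deterministic equivalent* of the spectrum of $\Sigma\Sigma^*$ is the probability measure $\mu$ on $[0,\infty)$ whose Stieltjes transform $m(z)=\int(t-z)^{-1}\,d\mu(t)$ satisfies, on the upper half-plane $\mathbb C^+$,
$$\frac mh=f(w),\qquad\text{where}\quad h=1+\kappa m,\quad w=zh^2-\rho h,\quad f(v)=\frac1M\sum_{i=1}^M\frac1{\lambda_i-v}.\tag{1}$$
This is the equation of Dozier and Silverstein [DS1], and it determines $\mu$ uniquely. Let $S=\operatorname{supp}\mu$. The functions $m,h,w$ are analytic off $S$ and real on $\mathbb R\setminus S$.

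**Theorem 1 (exact separation).** *Let $a\le b$ and $\varepsilon>0$ satisfy $(a-\varepsilon,b+\varepsilon)\cap S=\emptyset$. With probability at least*
$$1-2M\exp\Big(-\frac{N\varepsilon^2}{8\sigma^2(|b|+\varepsilon)}\Big),$$
*no $\hat\lambda_i$ lies in $[a,b]$, and*
$$\#\{i:\hat\lambda_i<a\}=\#\{i:\lambda_i<w(a)\},\qquad \#\{i:\hat\lambda_i>b\}=\#\{i:\lambda_i>w(b)\}.$$

Now let $M$ and $B$ depend on $N$, and suppose the gap hypothesis holds with fixed $a,b,\varepsilon$ for all large $N$. The failure probabilities are summable. By Borel–Cantelli, the conclusions hold almost surely for all large $N$.

This is the main theorem of Loubaton and Vallet [LV, Theorem 5], together with the no-outlier theorem [LV, Theorem 4] that they use to prove it. We do not need their assumptions that $\|B\|$ is bounded, that $BB^*$ is rank deficient with simple nonzero eigenvalues, or that $M/N$ converges. Section 5 derives their application to spiked models.

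### 1.2 Previous proofs

The proof in [LV] builds on [DS2] and [VLM], and follows the method of Haagerup and Thorbjørnsen [HT]. It has four parts:

1. an $O(N^{-2})$ estimate for the expected resolvent trace, with polynomial control near the real axis;
2. its transfer to smooth test functions, followed by an $O(N^{-4})$ variance bound;
3. a description of $S$ through the extrema of a rational function, with the boundary behaviour of $w$ and $w'$ and a separate analysis for $c=1$;
4. a residue calculation of the mass of each component of $S$.

Capitaine [C] extended exact separation to non-Gaussian noise, assuming that the spectral distribution of $BB^*$ converges. Her proof takes the no-outlier theorem of Bai and Silverstein [BS] as input, analyses the support, and interpolates between $BB^*$ and $\Sigma\Sigma^*$. Bai, Hu, Silverstein and Zhou treat correlated noise in two papers, one excluding outliers and one counting eigenvalues [BHSZ].

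There are also methods for related models. Alt, Erdős, Krüger and Schröder [AEKS] count the eigenvalues in spectral bands using a local law and a deformation of the matrix Dyson equation. Bandeira, Boedihardjo and van Handel [BBvH] prove spectral inclusion for general Gaussian matrices by interpolating high resolvent moments. For Dyson Brownian motion, Huang and Xu [HX] recently proved confinement to the support using complex characteristics and a stopping-time bootstrap.

These approaches all exclude outliers through quantitative resolvent estimates. Counting eigenvalues is then a further step.

### 1.3 What is new

We replace parts 1 and 2 by a single inequality. Let $Q:(0,1)\to[0,\infty)$ be the nonincreasing quantile function for the singular values, so that $Q(u)^2$ has law $\mu$ when $u$ is uniform. Define
$$\gamma_i=M\int_{(i-1)/M}^{i/M}Q(u)\,du,\qquad 1\le i\le M.$$

**Theorem 2.** *For every $B$ and all $\theta,\delta>0$,*
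$$\mathbb E\int_0^1\cosh\Big(\theta\big(s_{\lceil Mu\rceil}(\Sigma)-Q(u)\big)\Big)\,du\le e^{\theta^2\sigma^2/(2N)},\tag{2}$$
*and*
$$\mathbb P\Big(\max_i|s_i(\Sigma)-\gamma_i|\ge\delta\Big)\le 2M\,e^{-N\delta^2/(2\sigma^2)}.\tag{3}$$

Part 3 is not needed at all. Part 4 is replaced by taking the imaginary part of an explicit primitive of $m$. The cases $c<1$ and $c=1$ are treated together.

Several ideas come from earlier work. Guillin, Le Bris and Monmarché [GLM] compare ordered Dyson systems with different numbers of particles, and obtain a mean-square Wasserstein bound of order $1/N$. The $\ell^p$-contractivity of the Dyson drift appears in [BDLL], and enlarged models are used in [BBvH].

A mean-square bound of order $1/N$ cannot give exact separation, because one misplaced eigenvalue costs exactly that much. Our observation is that the comparison also closes for an exponential cost, and for singular values of rectangular matrices. It then controls every index. To my knowledge, inequality (2) and this proof of exact separation are new. Like [LV], the argument is specific to Gaussian noise.

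## 2. Two classical facts

The proofs of Theorems 1 and 2 use two results from random matrix theory. The first is the global law that gives $\mu$ its meaning.

**Fact A** ([DS1, Theorem 1.1]). *Fix $M,N,B,\sigma$. Let $W^{(k)}$ be a $kM\times kN$ matrix with independent $\mathcal{CN}(0,1/(kN))$ entries, and let*
$$\Sigma^{(k)}=B\otimes I_k+\sigma W^{(k)}.$$
*As $k\to\infty$, the empirical distribution of the squared singular values of $\Sigma^{(k)}$ converges weakly to $\mu$, almost surely.*

This is the special case of [DS1] in which the aspect ratio and the spectral distribution of the mean do not change with $k$. It has no rate and is insensitive to any $o(k)$ eigenvalues, so it says nothing about outliers or exact counts.

The second is the Dyson equation for singular values.

**Fact B** ([KO]; see [D, Section 3]). *Let $X_t$ be an $M\times N$ matrix of independent complex Brownian motions with $\mathbb E|(X_t-X_0)_{ij}|^2=t/N$. Suppose the singular values of $X_0$ are distinct and positive. Then almost surely those of $X_t$ stay distinct and positive. With $s_i=s_i(X_t)$ and $s_{-i}=-s_i$,*
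$$ds_i=\frac{d\beta_i}{\sqrt{2N}}+\Bigg(\frac{1-c}{2s_i}+\frac1{2N}\sum_{\substack{1\le|j|\le M\\ j\ne i}}\frac1{s_i-s_j}\Bigg)dt,\tag{4}$$
*where $\beta_1,\dots,\beta_M$ are independent standard real Brownian motions.*

Equation (4) also holds for negative $i$, with $\beta_{-i}=-\beta_i$.

The references state the equation for $e_i=s_i^2$, with standard real and imaginary parts in the entries:
$$de_i=2\sqrt{e_i}\,d\beta_i+2\Big(N+\sum_{j\ne i}\frac{e_i+e_j}{e_i-e_j}\Big)dt.$$
To obtain (4), take square roots, slow time by the factor $2N$, and use
$$\frac{s_i^2+s_j^2}{s_i(s_i^2-s_j^2)}=\frac1{s_i-s_j}+\frac1{s_i+s_j}-\frac1{s_i}.$$

## 3. Proof of Theorem 2

Fix $k\ge1$ and put $\Phi(r)=\cosh(\theta r)$. For $A\in\mathbb C^{M\times N}$ and $A'\in\mathbb C^{kM\times kN}$, define
$$F(A,A')=\frac1{kM}\sum_{p=1}^{kM}\Phi\big(s_{\lceil p/k\rceil}(A)-s_p(A')\big).$$
Each singular value of $A$ is thus matched with a block of $k$ consecutive singular values of $A'$.

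**Lemma 3.** *If $W$ and $W^{(k)}$ are independent, then*
$$\mathbb E\,F\big(A+\sigma W,\;A'+\sigma W^{(k)}\big)\le e^{\theta^2\sigma^2/(2N)}F(A,A').$$

*Proof.* The function $F$ is continuous and nonnegative. By density and Fatou's lemma, we may assume that each of $A,A'$ has distinct positive singular values.

Run independent matrix Brownian motions $X_t$ from $A$ and $Y_t$ from $A'$, with entry variances $t/N$ and $t/(kN)$. For $1\le p\le kM$ put
$$x_p=s_{\lceil p/k\rceil}(X_t),\qquad y_p=s_p(Y_t),\qquad x_{-p}=-x_p,\qquad y_{-p}=-y_p.$$
From now on, indices range over $\{\pm1,\dots,\pm kM\}$. Write $p\sim q$ if $x_p=x_q$. By Fact B, the equivalence classes are fixed blocks of size $k$.

By (4), the drifts of $x_p$ and $y_p$ are respectively
$$\frac{1-c}{2x_p}+\frac1{2kN}\sum_{q\not\sim p}\frac1{x_p-x_q}
\qquad\text{and}\qquad
\frac{1-c}{2y_p}+\frac1{2kN}\sum_{q\ne p}\frac1{y_p-y_q}.$$
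The coefficients agree because each singular value of $X_t$ is repeated $k$ times.

Put $\Delta_p=x_p-y_p$ and
$$G_t=\sum_p\Phi(\Delta_p)=2kM\,F(X_t,Y_t).$$
Each $\Delta_p$ has quadratic variation $\frac{k+1}{2kN}\,dt$, and $\Phi''=\theta^2\Phi$. Apply Itô's formula to each $\Phi(\Delta_p)$ and group the interactions into unordered pairs of distinct indices. The drift of $G_t$ is
$$\frac{(k+1)\theta^2}{4kN}G_t+\frac{1-c}2\sum_p\Phi'(\Delta_p)\Big(\frac1{x_p}-\frac1{y_p}\Big)+\frac1{2kN}\sum_{\{p,q\}}T_{pq},\tag{5}$$
where
$$T_{pq}=\big(\Phi'(\Delta_p)-\Phi'(\Delta_q)\big)\Big(\frac1{x_p-x_q}-\frac1{y_p-y_q}\Big)$$
and the fraction $1/(x_p-x_q)$ is omitted when $p\sim q$. There are three kinds of terms to bound.

*Repulsion from zero.* Since $x_py_p>0$,
$$\Phi'(\Delta_p)\Big(\frac1{x_p}-\frac1{y_p}\Big)=-\frac{\Phi'(\Delta_p)\,\Delta_p}{x_py_p}\le0.$$

*Pairs in different blocks.* The differences $x_p-x_q$ and $y_p-y_q$ have the same sign, and $\Phi'$ is increasing. Hence
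$$T_{pq}=-\frac{\big(\Phi'(\Delta_p)-\Phi'(\Delta_q)\big)(\Delta_p-\Delta_q)}{(x_p-x_q)(y_p-y_q)}\le0.$$

*Pairs in the same block.* Here $y_p-y_q=-(\Delta_p-\Delta_q)$. So $T_{pq}$ is the average of the convex function $\Phi''=\theta^2\Phi$ between $\Delta_q$ and $\Delta_p$:
$$T_{pq}=\frac{\Phi'(\Delta_p)-\Phi'(\Delta_q)}{\Delta_p-\Delta_q}\le\frac{\theta^2}2\big(\Phi(\Delta_p)+\Phi(\Delta_q)\big).$$
Each index lies in $k-1$ such pairs, so these terms sum to at most $\frac12(k-1)\theta^2G_t$.

The drift (5) is therefore at most
$$\Big(\frac{k+1}{4kN}+\frac{k-1}{4kN}\Big)\theta^2G_t=\frac{\theta^2}{2N}G_t.$$
Thus $e^{-\theta^2t/(2N)}G_t$ is a nonnegative local supermartingale, and hence a supermartingale. Taking expectations at $t=\sigma^2$ proves the lemma. $\square$

*Proof of Theorem 2.* Take $A=B$ and $A'=B\otimes I_k$, so that $F(A,A')=1$. With $Q_k(u)=s_{\lceil kMu\rceil}(\Sigma^{(k)})$, Lemma 3 reads
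$$\mathbb E\int_0^1\Phi\big(s_{\lceil Mu\rceil}(\Sigma)-Q_k(u)\big)\,du\le e^{\theta^2\sigma^2/(2N)}.$$
Weak convergence implies convergence of quantile functions almost everywhere. So by Fact A, almost surely $Q_k\to Q$ almost everywhere. Fatou's lemma gives (2).

Jensen's inequality on each interval $((i-1)/M,\,i/M)$ now gives
$$\mathbb E\sum_{i=1}^M\Phi\big(s_i(\Sigma)-\gamma_i\big)\le Me^{\theta^2\sigma^2/(2N)}.$$
On the event in (3), the sum is at least $\frac12e^{\theta\delta}$. Markov's inequality with $\theta=N\delta/\sigma^2$ proves (3). $\square$

## 4. Proof of Theorem 1

It remains to find the mass of $\mu$ on each side of a gap. The answer is known [LV, C], and we derive it directly from (1). The primitive (6) below is a form of the log-determinant formula used for mutual information, as in [HLN].

**Lemma 4.** *If $x\in\mathbb R\setminus S$, then $w(x)\notin\{\lambda_1,\dots,\lambda_M\}$ and*
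$$M\mu\big((x,\infty)\big)=\#\{i:\lambda_i>w(x)\}.$$

*Proof.* For $z\in\mathbb C^+$ we have $h\in\mathbb C^+$, so $f(w)=(1-1/h)/\kappa\in\mathbb C^+$. Since $\operatorname{Im}f(w)$ has the sign of $\operatorname{Im}w$, also $w\in\mathbb C^+$.

We first show that $h(x)>0$. The function $g=zmh-\rho m$ is analytic near $x$ and real on the real axis there. On $\mathbb C^+$,
$$g=wf(w)=-1+\frac1M\sum_i\frac{\lambda_i}{\lambda_i-w}$$
has nonnegative imaginary part. Therefore, at $z=x$,
$$0\le g'=(zm)'\,h+\kappa x\,mm'-\rho m'.$$
Here $m'(x)>0$ and $(zm)'(x)=\int t(t-x)^{-2}\,d\mu(t)\ge0$. If $h(x)\le0$, then $m(x)<0$, which forces $x>0$. The middle term is then negative and the other two are nonpositive, a contradiction.

So $h(x)>0$. In particular $f(w)=m/h$ stays bounded as $z\to x$, so $w(x)$ is not one of the poles $\lambda_i$ of $f$.

Next, with principal logarithms, we have on $\mathbb C^+$
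$$\int\log(z-t)\,d\mu(t)=\frac1M\sum_i\log(w-\lambda_i)+\kappa zm^2-\rho m+\frac\rho\kappa\log h.\tag{6}$$
The integral converges because $\mu$ has finite mean, by Fact A and Fatou's lemma. To verify (6), differentiate its right side using (1):
$$-\frac mh\Big(h^2+(2zh-\rho)\kappa m'\Big)+\kappa m^2+2\kappa zmm'-\rho m'+\frac{\rho m'}h=-m.$$
This is also the derivative of the left side. As $z\to i\infty$ we have $m=O(1/|z|)$, $h\to1$ and $w/z\to1$, so both sides equal $\log z+o(1)$. This proves (6).

Take imaginary parts in (6) and let $z\to x$. The left side tends to $\pi\mu((x,\infty))$. The first term on the right tends to $\frac\pi M\#\{i:\lambda_i>w(x)\}$. The other terms contribute zero, because $m(x)$ is real and $h(x)>0$. $\square$

*Proof of Theorem 1.* Let $r=M\mu((a,\infty))=M\mu((b,\infty))$. By Lemma 4, $r$ is an integer and
$$r=\#\{i:\lambda_i>w(b)\},\qquad M-r=\#\{i:\lambda_i<w(a)\}.$$
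It suffices to show that, with the stated probability, $\hat\lambda_i>b$ for $i\le r$ and $\hat\lambda_i<a$ for $i>r$.

The gap hypothesis gives $Q^2\ge b+\varepsilon$ on $(0,r/M)$ and $Q^2\le a-\varepsilon$ on $(r/M,1)$. Since $r$ is an integer,
$$\gamma_i^2\ge b+\varepsilon\quad(i\le r),\qquad\gamma_i^2\le a-\varepsilon\quad(i>r).$$
Put $\delta=\varepsilon/(2\sqrt{|b|+\varepsilon})$.

- If $i\le r$ and $\hat\lambda_i\le b$, then $b\ge0$ and $\gamma_i-s_i(\Sigma)\ge\sqrt{b+\varepsilon}-\sqrt b\ge\delta$.
- If $i>r$ and $\hat\lambda_i\ge a$, then $a\ge\varepsilon$ and $s_i(\Sigma)-\gamma_i\ge\sqrt a-\sqrt{a-\varepsilon}\ge\delta$.

Any failure therefore implies the event in (3). With this $\delta$, (3) is the stated bound. $\square$

## 5. The application to spiked models

For completeness we deduce [LV, Theorem 6], which is also due to Benaych-Georges and Nadakuditi [BN]. Repeated and critical spikes need no separate treatment. In this section the quantities of Section 1 carry a subscript $N$, and $c$ denotes the limit of $c_N$.

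**Corollary 5.** *Suppose that $c_N\to c\in(0,1]$, that $B_N$ has rank at most a fixed $K$, and that $\lambda_{j,N}\to\ell_j$ for $j\le K$. Put*
$$\omega_*=\sigma^2\sqrt c,\qquad\psi(v)=\frac{(v+\sigma^2)(v+\sigma^2c)}v .$$
*Then almost surely, for every $j\le K$,*
$$\hat\lambda_{j,N}\longrightarrow\begin{cases}\psi(\ell_j)&\text{if }\ell_j>\omega_*,\\ \psi(\omega_*)=\sigma^2(1+\sqrt c)^2&\text{otherwise.}\end{cases}$$

*Proof.* A perturbation of rank $K$ changes the empirical distribution function of $M$ singular values by at most $K/M$. Apply this to $\Sigma_N$, and likewise to its enlargements in Fact A. It follows that both $\mu_N$ and, almost surely, the empirical law of the $\hat\lambda_{i,N}$ converge to the Marchenko–Pastur law with ratio $c$ and scale $\sigma^2$. That law solves (1) with $f(v)=-1/v$, and its right edge is $\psi(\omega_*)$. In particular, $w_N$ converges on $\mathbb C^+$ to the corresponding function $w_\infty:\mathbb C^+\to\mathbb C^+$.

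Equation (1) gives $1/h_N=1-\kappa_Nf_N(w_N)$. Hence
$$\phi_N(w_N(z))=z,\qquad\text{where}\quad\phi_N(v)=v\big(1-\kappa_Nf_N(v)\big)^2+\rho_N\big(1-\kappa_Nf_N(v)\big).$$
Similarly $\psi(w_\infty(z))=z$. Locally uniformly off $\{0,\ell_1,\dots,\ell_K\}$, we have $f_N(v)\to-1/v$ and $\phi_N\to\psi$.

Fix $\omega>\omega_*$ different from every $\ell_j$, and put $x=\psi(\omega)$. Since $\psi'(\omega)>0$, Rouché's theorem gives small discs $U$ and $D$, centred at $\omega$ and $x$, with the following property. For all large $N$ and all $z\in D$, each of the equations $\psi(v)=z$ and $\phi_N(v)=z$ has exactly one root in $U$, counted with multiplicity. Call the second root $v_N(z)$. It is analytic in $z$ and real for real $z$, and $v_N(x)\to\omega$.

Fix $z_0\in D\cap\mathbb C^+$. The two roots of $\psi(v)=z_0$ have product $\omega_*^2$, so $w_\infty(z_0)$ is the only one in $\mathbb C^+$. It is the root in $U$, because $\operatorname{Im}\psi(v)=(1-\omega_*^2/|v|^2)\operatorname{Im}v$ and $|v|>\omega_*$ on $U$. Thus $w_N(z_0)\in U$ for large $N$. Consequently $w_N=v_N$ near $z_0$, and hence on all of $D\cap\mathbb C^+$. There,
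$$m_N=\frac{f_N(v_N)}{1-\kappa_Nf_N(v_N)}.$$
For large $N$ the right side is analytic on $D$, since $1-\kappa_Nf_N(v)\to1+\sigma^2c/v$ uniformly on $U$. It is also real on $D\cap\mathbb R$. Stieltjes inversion gives $D\cap S_N=\emptyset$, and so $w_N(x)=v_N(x)\to\omega$.

Theorem 1 with $a=b=x$ now shows that, almost surely for all large $N$,
$$\#\{i:\hat\lambda_{i,N}>\psi(\omega)\}=\#\{j:\ell_j>\omega\}.$$
Apply this to a countable dense set of such $\omega$. Since $\psi$ is continuous and increasing on $[\omega_*,\infty)$, we get $\hat\lambda_{j,N}\to\psi(\ell_j)$ when $\ell_j>\omega_*$, and $\limsup\hat\lambda_{j,N}\le\psi(\omega_*)$ otherwise. Finally, convergence of the empirical law gives $\liminf\hat\lambda_{j,N}\ge\psi(\omega_*)$ for every fixed $j$. $\square$
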